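# Hermitian Bott classes over arbitrary rings, and an exponential isomorphism for hermitian K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karoubi attached a Bott class $\rho_k$, with values in algebraic K-theory, to spinorial quadratic modules over a ring in which $k!$ is invertible. We remove the hypothesis on the ring and give a closed formula. The formula shows that the associated invariant of the Witt group is always trivial. For odd $k$ we then lift the class to hermitian K-theory. For $k\equiv\pm3\pmod 8$ the lift is a 2-adic isomorphism, for every commutative ring and in every degree. We also prove Karoubi's conjectures on Adams operations for Clifford modules.

## 1. Introduction

Throughout, $R$ is a commutative ring, $R$-modules are finitely generated and projective, $k\ge2$, and $\zeta=e^{2\pi i/k}$. A λ-ring means a special λ-ring. References to [K] use the numbering of the arXiv version.

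### Known results

A *spinorial module* $(V,E)$ consists of a nonsingular quadratic module $V$, a $\mathbb Z/2$-graded module $E=E_0\oplus E_1$, and a graded isomorphism $C(V)\cong\operatorname{End}(E)$. After decomposing $R$ and stabilizing, we take $V$ of constant rank $2m>0$. The Grothendieck group of spinorial modules is $K\mathrm{Spin}(R)$. The cokernel of the hyperbolic map $P\mapsto(H(P),\Lambda P)$ is $W\mathrm{Spin}(R)$.

Assuming that $k!$ is invertible in $R$, Karoubi [K, Theorems 3.1, 3.4, 3.9] constructs homomorphisms
$$\rho_k:K\mathrm{Spin}(R)\to K_0(R)[1/k]^\times,\qquad \rho_k:K\mathrm{Spin}_n(R)\to K_n(R)[1/k]$$
extending the classical Bott class $\rho^k$. For odd $k$ he divides by Serre's square root of $\rho^k(V)$ and obtains [K, Theorem 3.6]
$$\bar\rho_k:W\mathrm{Spin}(R)\to K_0(R)[1/k]^\times/\operatorname{Pic}(R)^{(k-1)/2}.$$

The construction uses Adams operations $\Psi^k$ on Clifford modules, which are defined when $2k$ is invertible. Karoubi conjectures that, without inverting $k!$, they are multiplicative and equal to a cyclic operation $\overline\Psi{}^k$ [K, Remark 2.6 and §6].

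I know of no later improvement of Karoubi's theorem. The closest related results are the following.

* Brown, Miller, Thompson and Walker developed cyclic Adams operations of prime degree on complexes and matrix factorizations [BMTW1, BMTW2]. Their comparison with exterior powers again requires $k!$ to be invertible. For group representations over a field, the comparison is due to Benson and Bryant [Be, Br].
* Zibrowius [Z] and Fasel–Haution [FH] proved that Grothendieck–Witt rings are λ-rings when 2 is invertible. Fasel and Haution also constructed stable Adams operations.
* In topology, $\rho^3$ is a 2-adic exponential isomorphism on oriented real K-theory; see Adams, Atiyah–Tall and Atiyah–Segal [Ad, AT, AS]. For fields, Marshall and Bachmann [M, Ba] constructed exponentials and logarithms on the torsion part of $I^2$, the square of the fundamental ideal.

### New results

Call an element $v$ of a λ-ring *palindromic of degree $2m$* if $\lambda^iv=0$ for $i>2m$ and $\lambda^iv=\lambda^{2m-i}v$ for $0\le i\le 2m$. Write formally
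$$\lambda_t(v)=\prod_{i=1}^m(1+u_it+t^2).$$
The elementary symmetric functions of the $u_i$ are integer polynomials in the $\lambda^jv$. Define $g_k\in\mathbb Z[u]$ by
$$g_k(x+x^{-1})=\begin{cases}x^{-(k-1)/2}\,(x^k-1)/(x-1)&k\text{ odd},\\ x^{-(k-2)/2}\,(x^k-1)/(x^2-1)&k\text{ even},\end{cases}$$
and put $\Theta_k(v)=\prod_i g_k(u_i)$. This is an integer polynomial in the $\lambda^jv$, and $\Theta_k(v+w)=\Theta_k(v)\Theta_k(w)$.

The spinor norm associates a line bundle $L$ to $(V,E)$; see §3. Put
$$\rho_k(V,E)=\begin{cases}[L]^{(k-1)/2}\,\Theta_k([V])&k\text{ odd},\\ [L]^{(k-2)/2}\,([E_0]+[E_1])\,\Theta_k([V])&k\text{ even}.\end{cases}\tag{1}$$

**Theorem A.** *Let $R$ and $k$ be arbitrary.*

1. *Formula (1) defines homomorphisms $K\mathrm{Spin}(R)\to K_0(R)[1/k]^\times$ and $K\mathrm{Spin}_n(R)\to K_n(R)[1/k]$, and $\rho_k(H(P),\Lambda P)=\rho^k(P)$.*
2. *If $2k$ is invertible, these classes are given by Karoubi's construction with $\Psi^k$. In particular they are his classes when $k!$ is invertible.*
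3. *In $K_0(R)[1/k]$, the class $\rho_k(V,E)$ depends only on $[V]\in K_0(R)$ and $L$. For odd $k$, the homomorphism $\bar\rho_k$ is trivial.*

Part 3 corrects the assertion in [K, §4] that $\bar\rho_k$ can be nontrivial. The main theorem provides a class that does detect forms.

A *space* is a module with a unimodular symmetric bilinear form. Let $\mathcal G(R)$ be the group completion of the groupoid of spaces, and let $GW_n(R)=\pi_n\mathcal G(R)$. If 2 is invertible, this is Karoubi's $KQ_n(R)$. Let $F:GW_n\to K_n$ be the forgetful map. Put
$$J_0(R)=\{x\in GW_0(R):\operatorname{rk}x=0,\ \det x=1\},\qquad J_1(R)=\ker\big(\det:GW_1(R)\to\mu_2(R)\big),$$
and $J_n(R)=GW_n(R)$ for $n\ge2$.

**Theorem B.** *For every ring $R$ and odd $k$ there are natural homomorphisms*
$$\beta_k:J_0(R)\to(1+J_0(R)[1/k])^\times,\qquad b_k:J_n(R)\to J_n(R)[1/k]\quad(n\ge1)$$
*with the following properties.*

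1. *They lift the Bott classes. Giving $V$ its polar form, we have*
$$\rho_k(V,E)=k^m[L]^{(k-1)/2}\,F\beta_k\big([V]-m[H(R)]\big).$$
*For $n\ge1$, $\rho_k$ is the composite of $K\mathrm{Spin}_n(R)\to J_n(R)$ with $Fb_k$.*
2. *If $k\equiv\pm3\pmod8$, then $\beta_k$ extends to an isomorphism*
$$J_0(R)\otimes\mathbb Z_2\ \xrightarrow{\ \sim\ }\ 1+J_0(R)\otimes\mathbb Z_2,$$
*and $b_k$ is an automorphism of $J_n(R)\otimes\mathbb Z_{(2)}$ for every $n\ge1$.*

Thus, for these $k$, the kernel of the lifted class consists of torsion elements of odd order. No regularity or finiteness is assumed of $R$. Section 6 shows that the congruence on $k$ and the exception for odd torsion are both necessary.

Dividing $J_0(R)$ by the hyperbolic classes of rank zero, and the target by their images, gives a replacement for $\bar\rho_k$. It is an invariant of Witt classes of spaces whose kernel is again odd torsion.

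**Theorem C.** *Karoubi's conjectures hold. If $2k$ is invertible in $R$, then $\Psi^k$ is multiplicative on Clifford modules. If $R$ is also a $\mathbb Z[\zeta]$-algebra, then $\Psi^k=\overline\Psi{}^k$, both for Clifford modules and for oriented graded Azumaya algebras.*

We repeatedly use **Serre's theorem** [Se, Théorèmes 4 and 5]: for a split reductive group over $\mathbb Z$ or $\mathbb Z[1/N]$, an element of the Grothendieck ring of representations is determined by its character on a split maximal torus.

## 2. Adams operations: proof of Theorem C

Put $Z=\mathbb Z[1/k]$ and $\Sigma=\Sigma_k$, and let $G$ be $\Sigma$ or $\Sigma\times\Sigma$. A *Young lattice* is a direct summand of a finite sum of modules $Z[G/H]$, with $H$ a Young subgroup. A *signed Young lattice* is a Young lattice tensored with the sign character. Projective $Z[G]$-modules are of both kinds.

**Lemma 2.1.** *In the direct-sum Grothendieck group of Young lattices, an element is determined by its ordinary character. The same holds for signed Young lattices.*

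*Proof.* Let $T=(Z^k)^{\otimes k}$, or its external square if $G=\Sigma\times\Sigma$. It is a sum of modules $Z[G/H]$ in which each occurs. So Young lattices are equivalent to projective modules over $S=\operatorname{End}_G(T)$, which is the Schur algebra $S_Z(k,k)$ or its tensor square.

Integral Schur algebras are split quasi-hereditary [CPS], and hence so are their tensor products. We use the following consequences over a principal ideal domain [Ro, §4.1]. There are standard modules $\Delta_i$ whose rationalizations are the distinct simple $S_{\mathbb Q}$-modules. Each has a finite projective resolution, and every projective module has a finite filtration by standard modules.

Thus the $[\Delta_i]$ generate $K_0(S)$ and are independent in $K_0(S_{\mathbb Q})$. So $K_0(S)\to K_0(S_{\mathbb Q})$ is injective. ∎

Write $\mathcal K(G)$ for the Grothendieck group of signed Young lattices. Expand the $k$-th power sum as $\sum_\mu n_\mu e_\mu$ in elementary symmetric functions, and put
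$$p=\sum_\mu n_\mu[\operatorname{Ind}_{\Sigma_\mu}^\Sigma\operatorname{sgn}]\in\mathcal K(\Sigma).$$
By the Frobenius characteristic map, the character of $p$ is $k$ on $k$-cycles and $0$ elsewhere.

We next express $p$ through projective modules, using a Galois descent device of Kervaire and Köck [Kö]. Let $\Sigma$ permute $\mathbb Z/k$. Let $C=\langle c\rangle$ be the group of translations and $U=(\mathbb Z/k)^\times$, so that $C\rtimes U\subset\Sigma$. Let $W_j=Z[\zeta]$, with $c$ acting by $\zeta^j$ and $U$ acting by Galois automorphisms.

Since $Z[\zeta]/Z$ is Galois with group $U$, the module $W_j\otimes_ZZ[\zeta]$ is induced from the character $c\mapsto\zeta^j$ of $C$. It is projective because $k$ is invertible. Hence its direct summand $W_j$ is projective over $Z[C\rtimes U]$. So $P_j=\operatorname{Ind}_{C\rtimes U}^\Sigma W_j$ is projective, and
$$P_j\otimes_ZZ[\zeta]\cong\operatorname{Ind}_C^\Sigma(\zeta^j).$$

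We claim that
$$p=\sum_{j=0}^{k-1}\zeta^{-j}[P_j]\quad\text{in }\mathcal K(\Sigma)\otimes\mathbb Z[\zeta].\tag{2}$$
The character of the right side is induced from the function on $C$ equal to $k$ at $c$ and $0$ elsewhere. This is the character of $p$, so Lemma 2.1 gives (2). Applying an additive retraction $\mathbb Z[\zeta]\to\mathbb Z$, we can write $p=\sum_j d_j[P_j]$ with $d_j\in\mathbb Z$.

Inducing along the diagonal, we also have
$$\sum_jd_j[\operatorname{Ind}_\Sigma^{\Sigma\times\Sigma}P_j]=p\boxtimes p\quad\text{in }\mathcal K(\Sigma\times\Sigma).\tag{3}$$
Indeed, the induced modules are projective, and both characters are $k^2$ on pairs of $k$-cycles and $0$ elsewhere.

*Proof of Theorem C.* Let $q$ be any quadratic form on $V$, possibly singular. Let $K^\oplus(q)$ be the direct-sum Grothendieck group of graded $C(V,q)$-modules that are finitely generated and projective over $R$. The graded tensor product gives pairings $K^\oplus(q)\times K^\oplus(q')\to K^\oplus(q+q')$.

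Karoubi's $\lambda^jM$ is the $C(V,jq)$-module $(\operatorname{sgn}\otimes M^{\otimes j})_{\Sigma_j}$. Since 2 is invertible, its underlying module is $\bigoplus_{a+b=j}\Lambda^aM_0\otimes S^bM_1$, which is projective. Writing $\lambda^\mu M=\bigotimes_i\lambda^{\mu_i}M$, the additive operation $\Psi^k$ is
$$\Psi^k(M)=\sum_\mu n_\mu[\lambda^\mu M]\in K^\oplus(kq).$$

The additive functor $Y\mapsto(Y\otimes M^{\otimes k})_\Sigma$ sends $\operatorname{Ind}_{\Sigma_\mu}^\Sigma\operatorname{sgn}$ to $\lambda^\mu M$. It therefore induces a map $\mathcal K(\Sigma)\to K^\oplus(kq)$ sending $p$ to $\Psi^k(M)$. If $R$ is a $\mathbb Z[\zeta]$-algebra, it sends $P_j$ to the $\zeta^{-j}$-eigenmodule of $c$ on $M^{\otimes k}$. Then (2) becomes
$$\Psi^k(M)=\sum_j\zeta^j\,[\ker(c-\zeta^j)],$$
and the right side is the definition of $\overline\Psi{}^k(M)$.

For an oriented graded Azumaya algebra $A$, use the same functor with the $A^{\otimes k}$-linear action of $\Sigma$ on $M^{\otimes k}$ from [K, §6]. The exterior powers are again the sign coinvariants, so (2) gives the same conclusion.

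For multiplicativity, apply to (3) the functor
$$Y\mapsto(Y\otimes M^{\otimes k}\otimes N^{\otimes k})_{\Sigma\times\Sigma}.$$
The right side becomes $\Psi^k(M)\Psi^k(N)$. The left side becomes $\Psi^k(M\otimes N)$, since $(M\otimes N)^{\otimes k}\cong M^{\otimes k}\otimes N^{\otimes k}$ compatibly with the Clifford action and the diagonal action of $\Sigma$.

For the oriented modules considered in [K], Karoubi's group is the quotient of $K^\oplus(q)$ by the classes $[M]+[\Pi M]$, where $\Pi$ is the parity shift. Since $\Psi^k(\Pi R)=(-1)^{k-1}[\Pi^kR]$, the operations and identities descend to that quotient. ∎

The same argument settles a comparison left open in [BMTW1].

**Corollary 2.2.** *Over a noetherian $Z[\zeta]$-algebra, the cyclic Adams operation of degree $k$ on $K_0$ with supports equals that of Gillet–Soulé.*

*Proof.* Expand the power sum as $\sum n'_\mu h_\mu$ in complete symmetric functions. Lemma 2.1 gives $\sum n'_\mu[Z[\Sigma/\Sigma_\mu]]=\sum\zeta^{-j}[P_j]$.

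Represent a class by a complex $X$ in nonnegative degrees, with Dold–Kan simplicial module $X_\bullet$. Apply the additive functor sending $Y$ to the normalized complex of $(Y\otimes X_\bullet^{\otimes k})_\Sigma$. The left side becomes the Newton expression in derived symmetric powers. By the Koszul complexes, this equals the Newton expression in derived exterior powers, which is the Gillet–Soulé operation. The right side becomes the cyclic operation, because the shuffle map is a $\Sigma$-equivariant quasi-isomorphism. ∎

## 3. The closed formula: proof of Theorem A

The automorphism group scheme of $(H(\mathbb Z^m),\Lambda\mathbb Z^m)$ is the even Clifford group $G=\mathrm{GSpin}_{2m}$. It is split reductive over $\mathbb Z$ [Co, Appendix C].

Every spinorial module of rank $2m$ is étale locally isomorphic to this one. Indeed, $V$ is locally hyperbolic, and Morita theory then determines $E$ locally up to parity. Clifford multiplication by a vector of norm 1 exchanges the two parities. So spinorial modules correspond to $G$-torsors, and identities in the representation ring of $G$ give identities in $K_0(R)$.

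A maximal torus has coordinates $z,x_1,\dots,x_m$, where $z$ scales $E$ and the $x_i$ act diagonally on $\mathbb Z^m$. Let $L$ be the line bundle associated with the spinor norm $g\mapsto g\bar g$. The characters are
$$V:\ \sum_i(x_i+x_i^{-1}),\qquad E_0\pm E_1:\ z\prod_i(1\pm x_i),\qquad L:\ z^2\prod_ix_i.$$
For either parity of $k$, the virtual representation (1) therefore has character
$$z^{k-1}\prod_i(1+x_i+\dots+x_i^{k-1}).\tag{4}$$

**Part 1.** Each factor in (1) is multiplicative under sums of spinorial modules. The rank is $k^m$, and elements of rank zero in $K_0(R)$ are nilpotent. So (1) is invertible in $K_0(R)[1/k]$. Restricting (4) to $GL_m$, where $z=1$, gives the hyperbolic formula by Serre's theorem.

An element $x\in K\mathrm{Spin}_n(R)$ is represented by a map $f:S^n\to B\mathrm{Spin}_{2m}(R)^+$. By Quillen's construction [Hi], $f$ gives a ring homomorphism $f^*$ from virtual representations to $K_0(R)\oplus K_n(R)$. Define $\rho_k(x)$ by
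$$f^*\rho_k(V,E)=k^m(1+\rho_k(x)).$$
This is unchanged by stabilization, by multiplicativity. It is additive in $x$ because it is induced by a map of spaces.

**Part 2.** Let $E\langle k\rangle$ be $E$ with the Clifford maps $E_1\to E_0$ multiplied by $k$. Then $C(V,kq)\cong\operatorname{End}(E\langle k\rangle)$. Morita theory gives
$$\lambda^\mu E\cong E\langle k\rangle\otimes N_\mu,\qquad N_\mu=\operatorname{Hom}_{C(V,kq)}(E\langle k\rangle,\lambda^\mu E),$$
with graded Hom. Karoubi's class is $\sum n_\mu([N_{\mu,0}]-[N_{\mu,1}])$.

The formation of $N_\mu$ commutes with base change and isomorphisms. So this class comes from a virtual representation of $G$ over $\mathbb Z[1/2k]$. The same virtual representation defines his higher classes.

Write sch for the even character minus the odd character. If $w$ runs over the weights of $E$, then
$$\sum_j\operatorname{sch}(\lambda^jE)\,t^j=\prod_{w\text{ even}}(1+wt)\prod_{w\text{ odd}}(1+wt)^{-1}.$$
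Hence $\operatorname{sch}\Psi^k(E)=z^k\prod(1-x_i^k)$. Dividing by $\operatorname{sch}E=z\prod(1-x_i)$ gives (4). Serre's theorem finishes the proof.

**Part 3.** For odd $k$ the first assertion is visible in (1). For even $k$, (4) gives $\rho_k(V,E)^2=[L]^{k-1}\rho^k(V)$. An element of $K_0(R)[1/k]$ has at most one square root of rank $k^m$, because 2 is inverted and elements of rank zero are nilpotent.

For odd $k$ we have $g_k(u)=\prod_{r=1}^{(k-1)/2}(u-\zeta^r-\zeta^{-r})$. So for $v$ palindromic of degree $2m$,
$$\Theta_k(v)=\prod_{r=1}^{(k-1)/2}(-\zeta^r)^{-m}\lambda_{-\zeta^r}(v).\tag{5}$$
For $v=[V]$ this is exactly the square root of [K, Lemma 3.5], including its sign. Thus $\bar\rho_k(V,E)=[L]^{(k-1)/2}$, which is trivial in the target group. ∎

The argument in [K, §4] is that a certain $\rho_k(V)$ is not a square. This does not prevent it from being Serre's square root of $\rho^k(V)$.

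## 4. λ-operations on hermitian K-theory without inverting 2

For a group $\Gamma$, let $GW(\Gamma;R)$ be the Grothendieck–Witt ring of spaces with isometric $\Gamma$-action. Its relations are additivity and $[V]=[H(N)]$ for a $\Gamma$-stable Lagrangian $N\subset V$.

We use two standard facts [S1, §2]. The map $H$ is additive on short exact sequences. If $N$ is a stable, totally isotropic direct summand of the $R$-module $V$, then $[V]=[N^\perp/N]+[H(N)]$.

**Proposition 4.1.** *Exterior powers make $GW(\Gamma;R)$ a λ-ring.*

As in [FH], the proof reduces to representations over $\mathbb Q$. A lattice argument makes this possible without inverting 2.

*Proof.* The series $\lambda_t(V)=\sum[\Lambda^jV]t^j$ is multiplicative on orthogonal sums. Suppose $N\subset V$ is a stable Lagrangian. Filter $\Lambda^jV$ by
$$F^a=\operatorname{im}(\Lambda^aN\otimes\Lambda^{j-a}V).$$
The quotients are $\Lambda^aN\otimes\Lambda^{j-a}N^*$, and $(F^a)^\perp=F^{j-a+1}$. Reduce by $F^{\lfloor j/2\rfloor+1}$. The remaining space is zero for odd $j$. For even $j$ it is $\Lambda^{j/2}N\otimes\Lambda^{j/2}N^*$, with a form determined by the evaluation pairing. So $[\Lambda^jV]$ depends only on $N$, and $\lambda_t$ is well defined.

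It suffices to check the product and composition axioms on spaces $V,W$ of constant ranks $a,b$. Put $G=GL_a\times GL_b$ over $\mathbb Z$. Call a $G$-lattice $X$ *contravariant* if it carries a unimodular symmetric form with $(gx,y)=(x,g^{T}y)$.

Such a lattice defines a $\Gamma$-space $X(V,W)$. Its module is associated to the frame torsor of $(V,W)$. In local frames with pair of Gram matrices $\Phi\in G$, its form is $(x,\Phi y)$. These forms glue because $(x,g^T\Phi gy)=(gx,\Phi gy)$. The construction is exact, and it preserves orthogonal sums, tensor products, exterior powers and Lagrangians.

After moving negative terms to the other side, each axiom has the form
$$[X(V,W)]=[X'(V,W)].$$
Here $X$ and $X'$ are contravariant lattices with the same character, and both have orthonormal bases of weight vectors.

We claim that $X_{\mathbb Q}$ and $X'_{\mathbb Q}$ are equivariantly isometric. Their corresponding weight spaces are isometric. Distinct weight spaces are orthogonal, and so are distinct isotypic components. Let $\mu$ be a maximal weight. By Schur's lemma, the component of highest weight $\mu$ is isometric to the simple module, with a fixed normalized form, tensored with the $\mu$-weight space. So these components of $X_{\mathbb Q}$ and $X'_{\mathbb Q}$ are isometric. By Witt cancellation, their orthogonal complements again have isometric weight spaces. The claim follows by induction.

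Intersect the graph of such an isometry with $X\oplus X'$. This gives a $G$-stable Lagrangian $Y\subset X\perp(-X')$ with the same character as $X'$. By Serre's theorem, $[Y]=[X']$ in the representation ring of $G$. Evaluating at $(V,W)$, we get
$$[X]+[-X']=H(Y)=H(X')=[X']+[-X'].$$
This proves the axiom. ∎

We extend the operations to higher groups by the method of Quillen and Hiller [Hi]. Put $A_0=GW_0(R)$. For $n\ge1$ put
$$A_n=[S^n,\mathcal G(R)]=GW_0(R)\oplus GW_n(R).$$
This is a ring in which $GW_n(R)$ is an ideal of square zero.

**Proposition 4.2.** *$A_n$ is naturally a λ-ring. For $n\ge1$, each map $f:S^n\to B\Gamma^+$ induces a λ-homomorphism $f^*:GW(\Gamma;R)\to A_n$.*

*Proof.* Let $n\ge1$. Schlichting's Grothendieck–Witt space is functorial in exact categories with duality, and its $\pi_0$ is the Grothendieck–Witt group [S1]. For projective $R$-modules it is $\mathcal G(R)$, with no hypothesis on 2 [S2, Theorem 6.6]. Evaluation of $\Gamma$-objects therefore gives a ring homomorphism
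$$GW(\Gamma;R)\to[B\Gamma,\mathcal G(R)]=[B\Gamma^+,\mathcal G(R)].$$
This defines $f^*$. Plus constructions are taken with respect to maximal perfect subgroups.

By passage to filtered colimits we may assume $R$ countable. Choose a cofinal sequence of spaces $U_i$, each an orthogonal summand of the next. The group completion theorem [W, IV.4.10] and the Whitehead lemma give
$$GW_n(R)=\operatorname{colim}_i\pi_nBO(U_i)^+.$$
So each $x\in GW_n(R)$ is $f^*(U-\underline U)$ for some $f:S^n\to BO(U)^+$, where $\underline U$ denotes $U$ with trivial action. Set
$$\lambda_t(x)=f^*\lambda_t(U-\underline U).$$
This is unchanged by stabilization, so it is well defined. Each $\lambda^j$, $j\ge1$, is additive on $GW_n(R)$, being induced by maps $BO(U)^+\to\mathcal G(R)$. Extend by $\lambda_t(a+x)=\lambda_t(a)\lambda_t(x)$ for $a\in GW_0(R)$.

For a $\Gamma$-space $W$, composing $f:S^n\to B\Gamma^+$ with $B\Gamma^+\to BO(W)^+$ shows that $\lambda_tf^*W=f^*\lambda_tW$. So every $f^*$ commutes with $\lambda_t$. Any two elements of $A_n$ lie in the image of one $f^*$, with $\Gamma=O(U)\times O(U')$. The axioms now follow from Proposition 4.1. ∎

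Let $A$ be a λ-ring with an element $\epsilon$ such that $\epsilon^2=1$ and $\lambda_t\epsilon=1+\epsilon t$. Then $h=2+2\epsilon$ is palindromic of degree 4. Call an ideal $J\subset A$ *oriented* if

* $\lambda^j(J)\subset J$ for all $j\ge1$, and
* for each $x\in J$ there is an $m$ such that $x+mh$ is palindromic of degree $4m$.

**Lemma 4.3.** *With $\epsilon=\langle-1\rangle$, each $J_n(R)$ is an oriented ideal of $A_n$.*

*Proof.* For spaces, and also for automorphisms, we have
$$\det(V\otimes W)=(\det V)^{\operatorname{rk}W}(\det W)^{\operatorname{rk}V},\qquad \det\Lambda^jV=(\det V)^{\binom{\operatorname{rk}V-1}{j-1}}.$$
These formulas show that $J_0$ and $J_1$ are ideals stable under the $\lambda^j$. For $n\ge2$ this is clear.

Every space $W$ is an orthogonal summand of a space of class $mh$. Indeed, $W\perp(-W)$ has the class of $H(W)$, we may add the hyperbolic space on a complementary module, and $[H(R)]=1+\epsilon$. Also, a space $U$ of rank $d$ has natural isometries
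$$\Lambda^iU\cong\Lambda^{d-i}U\otimes\det U,$$
by Jacobi's identity for complementary minors.

If $x\in J_0$, we can therefore write $x+mh=[U]$ with $U$ of rank $4m$ and $\det U=1$. This class is palindromic.

If $x\in J_n$ with $n\ge1$, write $x=f^*(U-\underline U)$ with $[\underline U]=mh$. The composite $S^n\to BO(U)^+\to B\mu_2(R)$ is null-homotopic, so $f^*\det U=1$. Hence $x+mh=f^*U$ is palindromic. ∎

## 5. The exponential isomorphism: proof of Theorem B

Let $k$ be odd and let $J\subset A$ be an oriented ideal. The element $\Theta_k(h)=k\,g_k(2\epsilon)$ is invertible in $A[1/k]$, because $g_k(2\epsilon)g_k(-2\epsilon)=\pm k$. For $x\in J$ and large $m$, define
$$\beta_k(x)=\Theta_k(x+mh)\,\Theta_k(h)^{-m}\ \in\ 1+J[1/k].$$
By multiplicativity of $\Theta_k$, this is independent of $m$ and is a homomorphism. By (5),
$$\beta_k(x)=\prod_{r=1}^{(k-1)/2}\lambda_{-\zeta^r}(x),\tag{6}$$
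where $\lambda_t(x)=\lambda_t(x+mh)/\lambda_t(h)^m$ is evaluated as a rational function.

**Theorem 5.1.** *If $k\equiv\pm3\pmod 8$, then $\beta_k$ extends to an isomorphism $J\otimes\mathbb Z_2\to1+J\otimes\mathbb Z_2$.*

The idea of comparing the two sides through a filtration comes from [AT, AS].

*Proof.* **Step 1: reduction to a finite ring extension of $\mathbb Z$.** Fix a finite subset $X\subset J$. Let $B$ be the subring generated by $\epsilon$ and the $\lambda^jx$, for $x\in X$ and $j\ge1$. Let $I\subset J$ be the ideal of $B$ generated by these $\lambda^jx$. By the λ-ring axioms, $B$ is a λ-subring, and each power $I^d$ is stable under all $\lambda^j$ with $j\ge1$.

Put $D(t)=\lambda_t(h)=(1+t)^2(1+\epsilon t)^2$. For $x\in X$ and large $m$, the series $P_\pm=\lambda_t(\pm x)D^m$ are monic polynomials of degree $4m$, and
$$P_+P_-=D^{2m}.$$
The coefficients of monic factors are integral over the ring generated by the coefficients of their product. So the coefficients of $P_+$ are integral over $\mathbb Z[\epsilon]$. These finitely many coefficients, together with $\epsilon$, generate $B$. Hence $B$ is a finitely generated abelian group.

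Modulo a prime ideal of $B$ containing 2, we have $\epsilon=1$ and $D=(1+t)^4$. The factorization then forces $P_+=D^m$, that is, $\lambda_t(x)=1$. So $I$ is nilpotent modulo $2B$.

Write a hat for $\otimes\,\mathbb Z_2$. It follows that $\hat I$ is complete and separated for the filtration by its powers, and that $1+\hat I$ is an abelian pro-2 group. Thus $\beta_k$ extends uniquely to a $\mathbb Z_2$-linear map $\hat I\to1+\hat I$, which sends $\hat I^d$ into $1+\hat I^d$.

The group $J\otimes\mathbb Z_2$ is the directed union of these $\hat I$. So it suffices to show, for each $d\ge1$, that the induced endomorphism $b$ of
$$N=\hat I^d/\hat I^{d+1}\cong(1+\hat I^d)/(1+\hat I^{d+1})$$
is invertible.

**Step 2: linearization.** Put $s=t/(1+t)^2$ and define operations $\pi^j$ by $\lambda_t=\sum_j\pi^js^j$. For $j\ge1$, $\pi^j$ is an integer linear combination of $\lambda^1,\dots,\lambda^j$.

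A palindromic polynomial of degree $4m$ is $(1+t)^{4m}$ times a polynomial in $s$. In particular $D=(1+t)^4(1+2(\epsilon-1)s)$. So for $x\in I$,
$$\sum_j\pi^j(x)s^j=Q(s)\,\big(1+2(\epsilon-1)s\big)^{-m}\qquad\text{with }Q\in B[s].$$
Hence $\pi^j(x)\to0$ 2-adically.

At $t=-\zeta^r$, the variable $s$ takes the value $c_r=(2-\zeta^r-\zeta^{-r})^{-1}\in\mathbb Z[1/k,\zeta]$. Formula (6) gives
$$\beta_k(x)=\prod_r\sum_j\pi^j(x)c_r^j\quad\text{in }\hat B\otimes\mathbb Z[\zeta].$$

The $\lambda^j$ and $\pi^j$ induce linear maps on $N$. Submodules of finitely generated $\mathbb Z_2$-modules carry the induced topology, so $\pi^j\to0$ in $\operatorname{End}(N)$. We obtain
$$b=\sum_{j\ge1}a_j\pi^j,\qquad a_j=\sum_rc_r^j.$$
We have $\prod_r(1+c_ry)=g_k(2+y)/k$. So all $a_j$ lie in $\mathbb Z[1/k]$, and
$$a_1=\frac1k\sum_{i=1}^{(k-1)/2}i^2=\frac{k^2-1}{24}.$$
This is a 2-adic unit exactly when $k\equiv\pm3\pmod8$.

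**Step 3: invertibility.** On $N$ we have
$$\lambda^i\lambda^j=(-1)^{(i-1)(j-1)}\lambda^{ij}.$$
This is the linear part of the composition axiom. It follows in the free λ-ring from $\psi^i\psi^j=\psi^{ij}$ and the congruence $\psi^j\equiv(-1)^{j-1}j\lambda^j$ modulo decomposables.

So the $\lambda^j$ generate a commutative finite $\mathbb Z_2$-algebra $\mathcal C\subset\operatorname{End}(N)$, and $b\in\mathcal C$. Fix a residue field of $\mathcal C$; it has characteristic 2. Let $\ell_j$ and $\bar\pi^j$ be the images of $\lambda^j$ and $\pi^j$ in it. Then $\ell_1=1$, $\ell_{ij}=\ell_i\ell_j$, and
$$\sum_{j\ge1}\ell_jt^j=\sum_{j=1}^e\bar\pi^js^j$$
for some finite $e\ge1$.

Choose a power of two $q\ge2e$. Then
$$(1+t^q)\sum_{j\ge1}\ell_jt^j=\sum_{j=1}^e\bar\pi^j\,t^j(1+t)^{q-2j}$$
is a polynomial of degree less than $q$. So $\ell_q=0$, and $\ell_{j+q}=\ell_j$ for all $j\ge1$.

The first equality gives $\ell_2=0$, so $\ell_j=0$ for even $j$. For odd $j$ we have $j^q\equiv1\pmod q$. Hence $\ell_j^q=1$, and so $\ell_j=1$. Therefore
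$$\sum_{j\ge1}\ell_jt^j=\frac t{1+t^2}=s.$$
This says that $\bar\pi^1=1$ and $\bar\pi^j=0$ for $j\ge2$. So $b$ has image $a_1\ne0$ in every residue field of $\mathcal C$, and $b$ is a unit. ∎

*Proof of Theorem B.* Apply the construction to $J_n(R)\subset A_n$, using Lemma 4.3. For $n\ge1$ this ideal has square zero, so $\beta_k=1+b_k$ with $b_k$ additive. Part 2 follows from Theorem 5.1 and the faithful flatness of $\mathbb Z_2$ over $\mathbb Z_{(2)}$.

For part 1, the group $\mathrm{GSpin}_{2m}$ acts trivially on the top exterior power of its vector representation. So $\det V=\langle-1\rangle^m$, and $x=[V]-m[H(R)]$ lies in $J_0(R)$. Since $F\epsilon=1$, we get $F\beta_k(x)=k^{-m}\Theta_k([V])$. Comparing with (1) proves the formula.

For $n\ge1$, apply the same calculation to $f^*$ of the vector representation of $\mathrm{Spin}_{2m}(R)$. The character $L$ is trivial on this group. ∎

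## 6. Fields, and sharpness

Let $R$ be a field of characteristic not 2, with fundamental ideal $I$. Then $J_0(R)=I^2$, and Karoubi's class is just the integer $k^m$. The lifted class is as follows.

**Proposition 6.1.** *Let $k$ be odd and $\kappa=(-1)^{(k-1)/2}k$. For a Pfister class $x=\prod_{i=1}^n(1-\langle a_i\rangle)$ with $n\ge2$,*
$$\beta_k(x)=1+\frac{\kappa^{2^{n-2}}-1}{2^n}\,x.$$

*Proof.* The series $\lambda_t(x)$ is a product of factors $(1+\langle a\rangle t)^{\pm1}$, which are units at $t=-\zeta^r$. By (6), it suffices to check the identity in the group ring $\mathbb Z[1/k,\zeta][(\mathbb Z/2)^n]$. We may therefore substitute $\pm1$ for each $\langle a_i\rangle$.

If some sign is $+1$, both sides equal 1. Otherwise $x=2^n$, and the left side is
$$\prod_r\Big(\frac{1-\zeta^r}{1+\zeta^r}\Big)^{2^{n-1}}=\Big(\frac{g_k(2)}{g_k(-2)}\Big)^{2^{n-2}}=\kappa^{2^{n-2}}.\qquad∎$$

Suppose $k\equiv\pm3\pmod8$. Then $\kappa\equiv5\pmod8$, and the coefficient of $x$ is odd. Hence
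$$\beta_k(x)\equiv1+x\pmod{I^{n+1}[1/k]}\qquad\text{for all }x\in I^n,\ n\ge2.$$
So $\beta_k$ recovers the Clifford invariant, the Arason invariant and all their higher analogues. The Witt group of a field has no odd torsion, so $\beta_k$ is injective on $I^2$ by Theorem B.

**The congruence is necessary.** If $k\equiv\pm1\pmod8$, the coefficient is even. Then $\beta_k$ is trivial on $I^2(\mathbb Q_p)\cong\mathbb Z/2$.

**Odd torsion must be excepted.** Let $R$ be the ring of continuous complex functions on $X=S^{23}\cup_{691}e^{24}$. Then $GW_0(R)=KO(X)$ as λ-rings, and $J_0(R)\cong\mathbb Z/691$ is generated by a class pulled back from $S^{24}$. On $\widetilde{KO}(S^{24})$, Adams's computation [Ad, §5] gives
$$\beta_k(x)=1+\frac{(k^{12}-1)B_{12}}{24}\,x,\qquad B_{12}=-\frac{691}{2730}.$$
So every $\beta_k$ is trivial on $J_0(R)$.
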